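\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{\bf The maximal Riesz transform and\\ Newton's shell theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}

\begin{document}
\maketitle

\begin{abstract}
A truncated Riesz transform is the mean of the conjugate Poisson integral over a
sphere in one more dimension. This gives a very short proof of the theorem of Mateu
and Verdera that the maximal Riesz transform is controlled in $L^p$, $1<p\le\infty$,
by the Riesz transform. The same formula shows that the weak $L^1$ analogue is false,
and yields a pointwise estimate with constant $4$ in all dimensions.
\end{abstract}

\section{Introduction}

Fix $1\le j\le n$, put $c_n=\Gamma(\frac{n+1}2)\,\pi^{-(n+1)/2}$ and consider on $\Rn$
the kernels
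$$
K(x)=c_n\frac{x_j}{|x|^{n+1}}\,,\qquad K^t=K\chi_{\{|x|>t\}}\,,\quad t>0\,.
$$
The truncated Riesz transforms, the Riesz transform and the maximal Riesz transform
of $f$ are
$$
R_j^tf=K^t*f\,,\qquad R_jf=\lim_{t\to0}R_j^tf\,,\qquad
R_j^\star f=\sup_{t>0}|R_j^tf|\,.
$$
The limit exists almost everywhere for $f\in L^q(\Rn)$, $1\le q<\infty$; see \cite{Du}
or \cite{St}. For $q=\infty$ the integrals need the usual correction at infinity,
which is recalled in \eqref{bdd} below. The purpose of this note is to give a simple
proof of the following result of Mateu and Verdera \cite{MV}.

\begin{teo}\label{T1}
Let $1<p\le\infty$. If $f\in L^q(\Rn)$ for some $1\le q\le\infty$, then
$$
\|R_j^\star f\|_p\le C_{p,n}\,\|R_jf\|_p\,.
$$
\end{teo}

The earlier proofs known to us write $R_j^1f=h*R_jf$ and then study the function $h$,
which is unbounded near the unit sphere. In \cite{MV}, $h$ is built as a sum of Riesz
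transforms of truncated kernels. Its local integrability comes from the $L^r$ theory
of singular integrals and its decay from a cancellation argument, and the two regions
are estimated separately. Mateu, Orobitg, P\'erez and Verdera \cite{MOPV} refined this
to $R_j^\star f\le C_n\,M^2(R_jf)$, where $M$ is the centered Hardy--Littlewood
maximal operator and $M^2=M\circ M$. Liu, Melentijevi\'c and Zhu \cite{LMZ} computed
$h$ in terms of hypergeometric functions and found that it is a probability density.
The recent proof of Kucharski and Kwa\'snicki \cite{KK}, which like \cite{MOPV} also
covers transforms of higher order, starts from the explicit formulas of \cite{KKW}.
That of Cao, Liu, Si and Yan \cite{CLSY} goes through the maximal operator of a
logarithmic kernel.

We shall neither construct nor estimate $h$. By Newton's theorem on the attraction of
a spherical shell, $R_j^tf(x)$ is the mean of the Poisson integral of $R_jf$ over the
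sphere of $\R^{n+1}$ with center $x$ and radius $t$. Stereographic projection turns
this mean into an average over a ball of $\Rn$, and the bound by $M^2(R_jf)$ can then
be read off.

The mean value formula also leads quickly to the second theorem of \cite{MV}, which
excludes the exponent $p=1$ even in the weak form.

\begin{teo}\label{T2}
There are functions $f_\epsilon\in L^1(\Rn)$ with $0<\|R_jf_\epsilon\|_1\le2$ and
$\|R_j^\star f_\epsilon\|_{1,\infty}\to\infty$ as $\epsilon\to0$.
\end{teo}

The remaining result of \cite{MV}, the weak $L^1$ estimate for the Beurling transform,
is proved there in a few lines by showing that the truncations are means of the
transform over discs. We have nothing to add to that proof. Our formula may be seen as
its counterpart for $R_j$.

Finally, moving the center of the projection removes the dependence on the dimension.

\begin{teo}\label{T3}
If $f\in L^q(\Rn)$, $1\le q\le\infty$, and $R_jf\in L^p(\Rn)$, $1<p\le\infty$, then
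$$
R_j^\star f\le 4\,M^2(R_jf)\quad\text{almost everywhere.}
$$
\end{teo}

The norm of $M$ on $L^p(\Rn)$, $p>1$, is bounded independently of $n$ \cite{SS}, and so
the same is true of the constant in Theorem~\ref{T1}. This consequence is known: see
\cite{KW} for $p=2$, \cite{LMZ} for $p\ge2$ and \cite{KWZ} for $1<p<\infty$. To our
knowledge the estimate by $M^2$ with an absolute constant is new.

Some of the ideas below have clear antecedents. The function $\min(1,|x|^{1-n})$, from
which $h$ is obtained in \cite{MV}, is for $n\ge 2$ the trace on $\Rn$ of the Newtonian
potential of the unit sphere of $\R^{n+1}$; our starting point is to work with the
potential instead of its trace. Averaging the Cauchy and Riesz kernels over balls or
spheres is a familiar device in the study of analytic capacity, and the comparison of
nearby Poisson kernels is the one used for nontangential maximal functions. No result
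from the papers on $R_j^\star$ quoted above is used.

Each of the next three sections proves one theorem. The letters $c$ and $C$ stand for
positive constants whose values are irrelevant.

\section{Proof of Theorem 1}

Set $g=R_jf$. We may assume that $g\in L^p(\Rn)$, and by the Hardy--Littlewood theorem
it suffices to show that
\begin{equation}\label{goal}
R_j^\star f\le 2^{n+1}M^2g\quad\text{almost everywhere.}
\end{equation}
Suppose for the moment that $1<q<\infty$.

Write the points of $\R^{n+1}$ as $X=(x,s)$ and identify $\Rn$ with $\{s=0\}$. Let $S$
be the unit sphere of $\R^{n+1}$ and $\sigma$ its normalized surface measure. The
Poisson kernel and the conjugate Poisson kernel are
$$
P(X)=c_n\frac{|s|}{|X|^{n+1}}\,,\qquad Q(X)=c_n\frac{x_j}{|X|^{n+1}}\,.
$$
We need two textbook facts. The first is that the conjugate Poisson integral of $f$ is
the Poisson integral of $R_jf$ \cite[Chapter VI]{SW}:
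\begin{equation}\label{conj}
u(X):=\int_{\Rn}Q(X-w)f(w)\,dw=\int_{\Rn}P(X-w)g(w)\,dw\,,\qquad s\ne0\,.
\end{equation}
(For $f\in L^2$ both sides have Fourier transform
$-i\xi_j|\xi|^{-1}e^{-2\pi|s||\xi|}\hat f(\xi)$ in $x$, and the case $1<q<\infty$
follows by density.) The second is that, for every radially non-increasing probability
density $\varphi$ on $\Rn$,
\begin{equation}\label{rad}
\int_{\Rn}\varphi(z)\,|v(x+tz)|\,dz\le Mv(x)\,,\qquad t>0\,,
\end{equation}
see \cite[Chapter III, \S2]{St}. The kernel $P(\cdot,s)$ is such a density.

\begin{lemma}\label{mean}
For each $t>0$ and almost all $x\in\Rn$,
\begin{equation}\label{mv}
R_j^tf(x)=\int_S u(x+tY)\,d\sigma(Y)\,.
\end{equation}
If $f$ is bounded, this holds for all $x$.
\end{lemma}

\begin{proof}
We have $Q=\partial_jN$, where $N$ is a multiple of $|X|^{1-n}$, or of $\log|X|$ if
$n=1$, and so is harmonic in $\R^{n+1}\setminus\{0\}$. The function
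$\int_S N(X+tY)\,d\sigma(Y)$ equals $N(X)$ for $|X|>t$, by the mean value property. In
the ball $|X|<t$ it is radial and harmonic, hence constant. This is Newton's theorem.
Differentiating in $x_j$ and setting $s=0$ we get
\begin{equation}\label{newton}
\int_S Q(x+tY)\,d\sigma(Y)=K^t(x)\,,\qquad |x|\ne t\,.
\end{equation}
Now convolve with $f$. To justify Fubini's theorem, note that
$k(x)=\int_S|Q(x+tY)|\,d\sigma(Y)$ is $O(|x|^{-n})$ at infinity and is locally
integrable, because $|Q(x,s)|\le c_n|s|^{-1/2}|x|^{1/2-n}$. Thus $k*|f|$ is finite
almost everywhere, and everywhere if $f$ is bounded.
\end{proof}

Since $u$ is even in $s$, we may integrate in \eqref{mv} over the upper hemisphere,
with the measure $2\sigma$. Stereographic projection from the south pole,
$$
Y=(y,s)\longmapsto z=\frac{y}{1+s}\,,
$$
maps the upper hemisphere onto the unit ball $B$ of $\Rn$ and carries $2\sigma$ to the
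radially non-increasing probability density $\varphi(z)=c\,(1+|z|^2)^{-n}\chi_B(z)$.
Moreover $|y-z|\le s$. Hence for all $w\in\Rn$ we have
$|(z,s)-w|\le|Y-w|+s\le2|Y-w|$, that is,
\begin{equation}\label{harnack}
P(y-w,s)\le2^{n+1}P(z-w,s)\,.
\end{equation}
After a translation and a dilation, \eqref{conj}, \eqref{harnack} and \eqref{rad} give
$|u(x+tY)|\le2^{n+1}Mg(x+tz)$. Therefore, by Lemma~\ref{mean} and \eqref{rad} again,
\begin{equation}\label{end}
|R_j^tf(x)|\le2^{n+1}\int_B\varphi(z)\,Mg(x+tz)\,dz\le2^{n+1}M^2g(x)
\end{equation}
for almost all $x$. As $R_j^tf(x)$ is continuous in $t$, it is enough to take $t$
rational, and \eqref{goal} follows. This proves the theorem for $1<p\le\infty$ and
$1<q<\infty$.

\bigskip

The same proof works for $q=1$ and $q=\infty$, once \eqref{conj} and \eqref{mv} are
known for these classes. The verification is routine, and we include it for
completeness. For $f\in L^\infty(\Rn)$ one fixes any constant $\gamma$ and defines
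\begin{equation}\label{bdd}
R_j^tf(x)=\gamma+\int\bigl(K^t(x-w)-K^1(-w)\bigr)f(w)\,dw\,.
\end{equation}
If the uncorrected integrals converge as limits of integrals over $\{|w|<k\}$, they
correspond to one choice of $\gamma$. The function $u(X)$ is defined by the right side
of \eqref{bdd} with $Q(X-w)$ in place of $K^t(x-w)$.

\begin{lemma}\label{ends}
Identity \eqref{conj} and Lemma~\ref{mean} remain true for $q=1$ and $q=\infty$,
provided $g\in L^p(\Rn)$.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{mean} is unchanged for $q=1$. For $q=\infty$ one subtracts
$K^1(-w)$ from both sides of \eqref{newton}, written at the point $x-w$; the integrand
then decays like $|w|^{-n-1}$ and Fubini's theorem applies. We obtain \eqref{conj}, for
a fixed $X$ with $s\neq0$, by approximation from $L^2$.

Let $q=1$. Take the Calder\'on--Zygmund decomposition $f=f_\lambda+b_\lambda$ at height
$\lambda$. Let $\eta$ be the integral of $|f|$ over the selected cubes and $E$ the union
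of their dilates by $2\sqrt n$. Then $\eta\to0$ as $\lambda\to\infty$, and the standard
estimates \cite[Chapter II]{St} read
$$
\|f_\lambda\|_2^2\le C\lambda\|f\|_1\,,\qquad
\lambda|E|+\|b_\lambda\|_1+\int_{E^c}|R_jb_\lambda|\le C\eta\,.
$$
Thus $f_\lambda\to f$ in $L^1$ and
$$
\int P(X-w)\,|g-R_jf_\lambda|\,dw\le\int_EP(X-w)\,|g|\,dw
+C|E|^{1/2}\|f_\lambda\|_2+C\eta\longrightarrow0\,.
$$
So \eqref{conj} passes from $f_\lambda$ to $f$.

Let $q=\infty$. Put $f_k=f\chi_{\{|w|<k\}}$ and let $g_k$ and $u_k$ be associated with
$f_k$ through \eqref{bdd}. They differ from the uncorrected transforms by one and the
same constant, so $u_k$ is the Poisson integral of $g_k$. The estimate
$|K(x-w)-K(-w)|\le C|x||w|^{-n-1}$, $|w|>2|x|$, shows that $g_k\to g$ locally uniformly,
and similarly $u_k(X)\to u(X)$. For $r\ge2$, split $f_k$ at $|w|=2r$ and use the
$L^2$ bound for the inner part and the same kernel estimate for the outer part. One
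finds that the mean of $|g_k|$ over $\{|x|<r\}$ is at most
$|\gamma|+C\|f\|_\infty\log r$. Hence
$\int_{|w|>r}P(X-w)|g_k|\,dw=O(r^{-1}\log r)$ uniformly in $k$, and \eqref{conj} holds
in the limit.
\end{proof}

\section{Proof of Theorem 2}

As in \cite{MV}, we arrange for $R_jf_\epsilon$ to be the difference of two approximate
point masses. Let $e_j$ be the $j$-th coordinate vector and
$$
f_\epsilon(x)=\int_0^3(\partial_sP)(x-\tau e_j,\epsilon)\,d\tau\,,
$$
which is bounded and integrable. The Fourier transform shows that
$R_j\,\partial_sP(\cdot,\epsilon)=\partial_jP(\cdot,\epsilon)$, and so
$$
R_jf_\epsilon(x)=P(x,\epsilon)-P(x-3e_j,\epsilon)\,.
$$
Thus $0<\|R_jf_\epsilon\|_1\le2$, and the Poisson integral of $R_jf_\epsilon$ is
$$
u_\epsilon(x,s)=P(x,|s|+\epsilon)-P(x-3e_j,|s|+\epsilon)\,.
$$

Take $0<|x|<1$ and $t=|x|$, so that the sphere $x+tS$ passes through the origin. On
this sphere the second term of $u_\epsilon$ is at most $c_n$. By Lemma~\ref{mean} and
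Fatou's lemma,
$$
\liminf_{\epsilon\to0}R_j^\star f_\epsilon(x)\ge\int_SP(x+tY)\,d\sigma(Y)-c_n\,.
$$
If $\theta$ is the angle between $Y=(y,s)$ and $-x$, then $|x+tY|\le t\theta$, while the
mean of $|s|$ for fixed $\theta$ is $c\sin\theta$. The last integral is therefore at
least
$$
\frac{c}{t^n}\int_0^\pi\frac{\sin\theta}{\theta^{n+1}}\,\sin^{n-1}\theta\,d\theta
=\infty\,.
$$
Hence $R_j^\star f_\epsilon\to\infty$ at every point of $B\setminus\{0\}$. It follows
that $\liminf_{\epsilon\to0}\|R_j^\star f_\epsilon\|_{1,\infty}\ge\lambda|B|$ for every
$\lambda>0$, which is Theorem~\ref{T2}.

\section{Proof of Theorem 3}

We repeat the argument leading to \eqref{end}, but project the upper hemisphere from
the point $(0,-a)$, where $a=\sqrt{n+1}$. That is, we set
$$
z=\frac{a\,y}{a+s}\,,\qquad\text{so that}\qquad|y-z|\le\frac sa\,.
$$
There are two things to check.

First, the image of $2\sigma$ still has a radially non-increasing density on $B$. Write
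$y=\sqrt{1-s^2}\,\omega$ with $|\omega|=1$. The radius $r=|z|=a\sqrt{1-s^2}/(a+s)$
decreases from $1$ to $0$ as $s$ goes from $0$ to $1$, and
\begin{align*}
d\sigma&=c\,(1-s^2)^{\frac n2-1}\,ds\,d\omega\,,\\
dz&=r^{n-1}\Bigl|\frac{dr}{ds}\Bigr|\,ds\,d\omega
=\frac{a^n(1+as)}{(a+s)^{n+1}}\,(1-s^2)^{\frac n2-1}\,ds\,d\omega\,.
\end{align*}
The density is thus a constant multiple of $(a+s)^{n+1}/(1+as)$. This increases with
$s$, since its logarithmic derivative is
$$
\frac{n+1}{a+s}-\frac a{1+as}=\frac{n\,a\,s}{(a+s)(1+as)}\ge0\,.
$$

Second, \eqref{harnack} has a substitute with an absolute constant. With
$\delta=2/(n+1)$ we have, for all $w\in\Rn$,
$$
|z-w|^2\le(1+\delta)|y-w|^2+\Bigl(1+\frac1\delta\Bigr)\frac{s^2}{a^2}
=(1+\delta)\Bigl(|y-w|^2+\frac{s^2}2\Bigr)\,.
$$
Hence $|z-w|^2+s^2/2\le(1+\delta)\bigl(|y-w|^2+s^2\bigr)$, and
$$
P(y-w,s)\le\sqrt2\,(1+\delta)^{1/\delta}\,P\bigl(z-w,s/\sqrt2\bigr)
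\le\sqrt2\,e\;P\bigl(z-w,s/\sqrt2\bigr)\,.
$$
Consequently $|u(x+tY)|\le\sqrt2\,e\,Mg(x+tz)$, and \eqref{end} holds with
$\sqrt2\,e<4$ in place of $2^{n+1}$. This proves Theorem~\ref{T3}.

\end{document}
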